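# An elementary proof of the Fu–Isaev–Krantz theorem on non-Reinhardt domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Isaev and Krantz proved that for every $n\ge3$ there is a bounded pseudoconvex circular domain in $\mathbb C^n$, with real-analytic boundary and non-compact automorphism group, that is not biholomorphic to any Reinhardt domain. We prove this for their domain using only Laurent series, Montel's theorem, the maximum principle and a $2\times2$ determinant. The main step is a first-derivative test at the minimum of the defining function on an orbit. We also give a short proof of their companion theorem in $\mathbb C^2$.

## 1. Introduction

A domain in $\mathbb C^n$ is *circular* if it is invariant under the rotations $x\mapsto e^{i\theta}x$. It is *Reinhardt* if it is invariant under the group $\mathbb T^n$ of diagonal unitary matrices. Reinhardt domains are not assumed to be bounded or to contain the origin.

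**Theorem 1** (Fu–Isaev–Krantz [FIK]). *Let $n\ge 3$. The set*
$$
\Omega=\{(z,u,v)\in\mathbb C^{n-2}\times\mathbb C\times\mathbb C:\ |z|^2+|u|^4+|v|^4+(\bar uv+u\bar v)^2<1\}
$$
*is a bounded, pseudoconvex, circular domain with smooth real-analytic boundary and non-compact automorphism group. It is not biholomorphic to any Reinhardt domain.*

### Previous work

The domain belongs to a family introduced by Bedford and Pinchuk [BP]. The substance of the theorem is its last sentence. The only proof I know in the literature is the original one, to which the survey [IK] also refers. It is written for $n=3$, with higher dimensions left to a remark, and has three parts.

1. Automorphisms of $\Omega$ extend smoothly to the boundary, by the theorem of Bell and Ligocka [BL].
2. This extension, the rank of the Levi form and Cartan's linearity theorem determine $\operatorname{Aut}(\Omega)$, which has dimension $4$.
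3. Kruzhilin's classification [Kr] shows that no hyperbolic Reinhardt domain in $\mathbb C^3$ has an automorphism group of that dimension.

Another possible route is through the theorem that biholomorphic bounded circular domains containing the origin are linearly equivalent (Kaup [Ka], Kaup–Upmeier [KU], Braun–Kaup–Upmeier [BKU]). This moves the difficulty into that theorem, whose standard proofs use the Lie theory of automorphism groups and complete holomorphic vector fields.

### What is new

The contribution is the proof. It treats all $n\ge3$ at once and never determines $\operatorname{Aut}(\Omega)$. It uses no boundary regularity theorem, classification, Lie theory or invariant metric. It does not use Cartan's uniqueness or linearity theorems either.

The key is Step 2 in Section 3. A biholomorphism from a Reinhardt domain gives $\Omega$ a second centre of rotation. We move this centre by automorphisms until the defining function is as small as possible there. If it were not then at the origin, composing rotations about the two centres would move it further inward.

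Playing two circle actions against each other is an old idea. It underlies [KU, BKU] and the "disc trick" of [DRS]. I have not seen it combined with minimization, which makes it unnecessary to know that any orbit is a manifold or contains a disc. The other ingredients are classical, and their short proofs are included. The hyperplanes $u=\pm v$ in Step 4 also appear in [FIK].

### Tools

Besides Montel's theorem, the identity theorem and the maximum principle for plurisubharmonic functions, we use the Laurent expansion in its textbook form [JP, Chapter 1]:

> A holomorphic function on a Reinhardt domain $D$ is the sum of an absolutely convergent series $\sum_{\alpha\in\mathbb Z^n}c_\alpha\zeta^\alpha$. If $D$ meets $\{\zeta_j=0\}$, then $c_\alpha=0$ whenever $\alpha_j<0$.

## 2. The elementary properties of $\Omega$

Write $x=(z,u,v)$ and $\Omega=\{\rho<1\}$, where $\rho(x)=|z|^2+P(u,v)$ and
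$$
P(u,v)=|u|^4+|v|^4+(\bar uv+u\bar v)^2=|u^2+v^2|^2+2|uv|^2 .
$$
The first expression gives $P\ge|u|^4+|v|^4$, so $\Omega$ is bounded. The second gives
$$
\rho=|\Phi|^2,\qquad \Phi(z,u,v)=(z,\ u^2+v^2,\ \sqrt2\,uv), \tag{1}
$$
so $\rho$ is plurisubharmonic and $\Omega$ is pseudoconvex.

Since $\rho(\lambda x)=|\lambda|^2|z|^2+|\lambda|^4P(u,v)$, the set $\Omega$ is circular and star-shaped about $0$. The radial derivative of $\rho$ is
$$
d\rho_x(x)=2|z|^2+4P(u,v)>0\qquad(x\neq0). \tag{2}
$$
In particular, $\partial\Omega=\{\rho=1\}$ is a smooth real-analytic hypersurface.

For $-1<a<1$ put $\kappa=\sqrt{1-a^2}/(1+az_1)$, which has positive real part on $\Omega$. As in [BP, FIK], define
$$
m_a(z,u,v)=\Big(\frac{z_1+a}{1+az_1},\ \kappa z_2,\dots,\kappa z_{n-2},\ \sqrt\kappa\,u,\ \sqrt\kappa\,v\Big),
$$
using the principal square root. Then $1-\rho\circ m_a=|\kappa|^2(1-\rho)$ and $m_{-a}\circ m_a=\mathrm{id}$, so $m_a\in\operatorname{Aut}(\Omega)$. As $a\to1$, the point $m_a(0)=(a,0,\dots,0)$ tends to $\partial\Omega$. Hence $\operatorname{Aut}(\Omega)$ is not compact.

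## 3. $\Omega$ is not biholomorphic to a Reinhardt domain

For a Reinhardt domain $D$, let $\widehat D$ be the union of the polydiscs
$$
\Delta_a=\{\zeta:|\zeta_j|<|a_j|\text{ for all }j\},\qquad a\in D,\quad a_1\cdots a_n\neq0.
$$
This is a Reinhardt domain containing $0$. It contains $D$ because $D$ is open.

**Lemma.** *Let $D\subset\mathbb C^n$ be a simply connected Reinhardt domain, and let $r$ be a continuous plurisubharmonic function on $\mathbb C^n$. Every holomorphic map $F:D\to\{r<1\}$ extends to a holomorphic map $\widehat F:\widehat D\to\{r<1\}$.*

*Proof.* The domain $D$ meets each hyperplane $\{\zeta_j=0\}$. Otherwise a loop $\theta\mapsto e^{i\theta}a$ in $D$ would wind once around that hyperplane and could not be contracted in $D$.

So the Laurent series of $F$ is a power series. It converges absolutely at each $a\in D$, hence uniformly on each $\overline{\Delta_a}$, and it defines $\widehat F$. By the maximum principle in each variable, $r\circ\widehat F$ is bounded on $\Delta_a$ by its maximum on the torus $\mathbb T^na\subset D$. That maximum is less than $1$. ∎

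Now suppose that $F:D\to\Omega$ is a biholomorphism and $D$ is a Reinhardt domain.

### Step 1. The origin lies in $D$

Since $\Omega$ is star-shaped, $D$ is simply connected. The Lemma gives $\widehat F:\widehat D\to\Omega$. The map $F^{-1}\circ\widehat F:\widehat D\to D$ is the identity on $D$, hence on $\widehat D$. Therefore $0\in D$.

### Step 2. We may assume that $F(0)=0$

Let $q=F(0)$. We first check that $\rho$ attains a minimum on the orbit $\operatorname{Aut}(\Omega)\,q$, by a normal families argument that goes back to H. Cartan.

Choose $g_k\in\operatorname{Aut}(\Omega)$ such that $\rho(g_k(q))$ tends to the infimum of $\rho$ on the orbit. By Montel's theorem we may assume that $g_k\to g$ and $g_k^{-1}\to h$ locally uniformly. Put $p=g(q)$. Then $\rho(p)\le\rho(q)<1$, so $p\in\Omega$, and $h(p)=\lim g_k^{-1}(g_k(q))=q$.

The plurisubharmonic functions $\rho\circ g$ and $\rho\circ h$ are at most $1$, and each is less than $1$ somewhere. By the maximum principle, $g$ and $h$ map $\Omega$ into $\Omega$. Passing to the limit now gives $g\circ h=h\circ g=\mathrm{id}$, so $g\in\operatorname{Aut}(\Omega)$.

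Replace $F$ by $g\circ F$. Then $p=F(0)$ minimizes $\rho$ on its orbit. The automorphism
$$
S(x)=F\big(i\,F^{-1}(x)\big)
$$
of $\Omega$ fixes $p$, and $S'(p)=iI$ by the chain rule. Since $\Omega$ is circular, the curve
$$
\gamma(\theta)=S(e^{i\theta}p),\qquad\theta\in\mathbb R,
$$
lies in the orbit of $p$. It satisfies $\gamma(0)=p$ and $\gamma'(0)=i\cdot ip=-p$. By minimality,
$$
0=(\rho\circ\gamma)'(0)=-d\rho_p(p).
$$
By (2), $p=0$.

### Step 3. $\Omega$ is Reinhardt in suitable linear coordinates

This is the Schwarz lemma argument. Let $f\in\operatorname{Aut}(\Omega)$ fix $0$, and let $x\in\Omega$. The map $\lambda\mapsto f(\lambda x)/\lambda$ is holomorphic near the closed unit disc and takes the value $f'(0)x$ at $\lambda=0$. It sends the unit circle into $\Omega$, because $\Omega$ is circular. The maximum principle gives $\rho(f'(0)x)<1$. Thus $f'(0)\Omega\subset\Omega$.

Put $L=F'(0)$ and take $f=F\circ t\circ F^{-1}$ with $t\in\mathbb T^n$. We get $LtL^{-1}\Omega\subset\Omega$ for every $t\in\mathbb T^n$. So $\Omega$ is Reinhardt in the linear coordinates $\zeta=L^{-1}x$.

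### Step 4. There are no such coordinates

By (1), the Levi form at $x\in\partial\Omega$ is $\xi\mapsto|\Phi'(x)\xi|^2$. The complex tangent space is $\{\xi:\langle\Phi'(x)\xi,\Phi(x)\rangle=0\}$, which contains $\ker\Phi'(x)$. So $\partial\Omega$ fails to be strictly pseudoconvex exactly where
$$
\det\Phi'(x)=2\sqrt2\,(u+v)(u-v)
$$
vanishes.

Linear automorphisms of $\Omega$ preserve this set of boundary points. Hence they preserve the cone over it, which is the union of the hyperplanes $u+v=0$ and $u-v=0$. The torus of Step 3 is connected, so it preserves each of these two hyperplanes.

A $\mathbb T^n$-invariant hyperplane $\sum c_j\zeta_j=0$ is a coordinate hyperplane. Indeed, if two coefficients were non-zero, changing the sign of one of the two variables would move it. Therefore
$$
u+v=b\,\zeta_j,\qquad u-v=c\,\zeta_k
$$
for some $j\ne k$ and non-zero constants $b,c$.

Multiplying $\zeta_k$ by $i$ thus preserves $\Omega$, leaves $u+v$ unchanged, and multiplies $u-v$ by $i$. Apply this map to
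$$
(z,u,v)=\Big(0,\ \frac{1-i}2,\ \frac{1+i}2\Big).
$$
This point has $\rho=\tfrac12$, $u+v=1$ and $u-v=-i$. Its image has $u+v=u-v=1$, that is, $(u,v)=(1,0)$. So the image has $\rho\ge1$ and lies outside $\Omega$. This contradiction proves Theorem 1. ∎

## 4. The companion theorem in $\mathbb C^2$

The second theorem of [FIK] is also deduced there from Kruzhilin's classification. The Lemma gives an elementary proof.

**Theorem 2** ([FIK]). *There is a bounded non-pseudoconvex domain in $\mathbb C^2$ with non-compact automorphism group that is not biholomorphic to any Reinhardt domain, and whose boundary is smooth and real-analytic except at one point. That point is an orbit accumulation point.*

We use a different example from [FIK]: the ball with a closed horoball removed. Its unbounded form appears in Isaev's classification [Is]. As in the statement, no regularity is claimed at the exceptional point.

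We need three standard facts about the unit ball $B$ [Ru, §2.2]. Its automorphisms act transitively, they extend to homeomorphisms of $\overline B$, and those fixing $0$ are linear.

*Proof.* Let $B\subset\mathbb C^2$, let $e=(1,0)$, and put
$$
E=\{|z|^2+|w|^2+|1-z|^2\le1\}=\{|2z-1|^2+2|w|^2\le1\},\qquad U=B\setminus E.
$$
The ellipsoid $E$ lies in $B\cup\{e\}$ and touches $\partial B$ at $e$. So $\partial U=\partial B\cup\partial E$ is smooth and real-analytic except at $e$. Near a point of $\partial E\setminus\{e\}$, the set $U$ is the exterior of an ellipsoid. Its Levi form is negative there, so $U$ is not pseudoconvex.

The Cayley map $(Z,W)=\big(\frac{1+z}{1-z},\frac w{1-z}\big)$ takes $U$ biholomorphically onto
$$
\{0<\operatorname{Re}Z-|W|^2<1\},
$$
which is homeomorphic to $(0,1)\times\mathbb R\times\mathbb C$. Thus $U$ is connected and simply connected. The translations $Z\mapsto Z+is$, $s\in\mathbb R$, give automorphisms of $U$ whose orbits tend to $e$ as $s\to\infty$. So $\operatorname{Aut}(U)$ is non-compact and $e$ is an orbit accumulation point.

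Every holomorphic function $f$ on $U$ extends to $B$, by Hartogs' argument. For fixed $z$ with $|z|<1$, the slice of $E$ is a compact subset of the slice of $B$. Consider
$$
\frac1{2\pi i}\int_{|\tau|=R}\frac{f(z,\tau)}{\tau-w}\,d\tau,
$$
with $R<\sqrt{1-|z|^2}$ sufficiently close to that bound. The integral is independent of $R$ and holomorphic on $B$. It equals $f$ where $\operatorname{Re}z<0$, since those slices miss $E$, and hence on all of $U$. By the maximum principle on slices, a holomorphic map $U\to B$ extends to a map $B\to B$.

Suppose now that $F:D\to U$ is a biholomorphism with $D$ Reinhardt. Let $G=F^{-1}$, and let $\sigma=F\circ(-G)$, an involution of $U$. Extend $G$ and $\sigma$ to $B$. The identity $\sigma\circ\sigma=\mathrm{id}$ persists, so $\sigma\in\operatorname{Aut}(B)$.

The Lemma extends $F$ to $\widehat F:\widehat D\to B$. By the identity theorem,
$$
G(\widehat F(\zeta))=\zeta,\qquad \sigma(\widehat F(\zeta))=\widehat F(-\zeta)\qquad(\zeta\in\widehat D).
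$$
The first identity shows that $\widehat F'(0)$ is invertible. The second then shows that $\sigma$ fixes $\widehat F(0)$ and has derivative $-I$ there. Thus $\sigma$ is conjugate in $\operatorname{Aut}(B)$ to $-\mathrm{id}$, and so it has no fixed point on $\partial B$.

On the other hand, $\sigma$ preserves $U$. It therefore preserves $\overline{B\setminus U}\cap\partial B=\{e\}$. This contradiction proves Theorem 2. ∎
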